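\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Global soliton dynamics with Toeplitz potentials]
{Global soliton dynamics for the Szeg\H{o} equation on $\R$ with a small Toeplitz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q51, 37K40, 37K10, 47B35}
\keywords{Szeg\H{o} equation; soliton; Lax pair; effective dynamics; Toeplitz operators}

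\begin{abstract}
We study the equation $i\partial_tu=\Pi(|u|^2u)+\eps T_bu$ on the line, with $b\in H^1(\R)$ real and with a soliton as initial datum. We find that it has a Lax pair, with Lax operator $H_u^2+\eps T_b$. We deduce that for all times the solution is within $O(\eps)$ in $L^2$, and within $O(\eps\sqrt{1+\eps|t|})$ in $H^{1/2}$, of an explicit soliton, to which it converges locally. Both bounds are optimal for every $b\neq0$. In particular, the soliton shape is lost in $H^{1/2}$ exactly at times of order $\eps^{-3}$. The effective dynamics are valid exactly up to times of order $\eps^{-2}$. The earlier result of Pocovnicu covered times below $\eps^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Szeg\H{o} equation was introduced by G\'erard and Grellier \cite{GG} as a model of Hamiltonian evolution without dispersion. On the real line, where it was first studied by Pocovnicu \cite{P1,P2}, it reads
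\begin{equation}\label{free}
i\partial_tu=\Pi(|u|^2u).
\end{equation}
The unknown belongs to the Hardy space $L^2_+$ of functions in $L^2(\R)$ with Fourier transform supported in $[0,\infty)$, and $\Pi$ is the orthogonal projector onto $L^2_+$. We put $H^s_+=H^s(\R)\cap L^2_+$, and we extend elements of $L^2_+$ holomorphically to the upper half-plane $\C_+$. The Hankel and Toeplitz operators on $L^2_+$ are
\[
H_uh=\Pi(u\bar h),\qquad T_bh=\Pi(bh).
\]
Let $\eta(x)=1/(x+i)$. By \cite{P1}, the profiles of the solitons of \eqref{free} form the manifold
\[
M=\big\{\alpha e^{i\phi}\mu\,\eta(\mu(x-a)):\ a,\phi\in\R,\ \alpha,\mu>0\big\},
\]
on which the flow is $\dot a=\alpha^2\mu/2$, $\dot\phi=-\alpha^2\mu^2/4$, $\dot\alpha=\dot\mu=0$.

This paper concerns the fate of a soliton under the perturbed equation
\begin{equation}\label{PS}
i\partial_tu=\Pi(|u|^2u)+\eps T_bu,
\end{equation}
where $b$ is real-valued. The substitution
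\[
u(t,x)=\alpha_0e^{i\phi_0}\mu_0\,\tilde u\big(\alpha_0^2\mu_0^2t,\mu_0(x-a_0)\big)
\]
only changes $b$ into $(\alpha_0\mu_0)^{-2}b(a_0+x/\mu_0)$. Every initial soliton is therefore reduced to $u(0)=\eta$, and we state the results in this case. We write
\[
\E[g]=\frac1\pi\int_\R \frac{g(x)}{1+x^2}\,dx,\qquad \Var(b)=\E[b^2]-\E[b]^2 .
\]
The \emph{effective dynamics} of \cite{P3} are given by
\begin{equation}\label{eff}
\begin{cases}
\dot a=\frac{\alpha^2\mu}{2}-\frac{2\eps}{\mu^2}\,\E\big[x\,b'(a+\frac x\mu)\big],\\[2pt]
\dot\alpha=\frac{\eps\alpha}{\mu}\,\E\big[b'(a+\frac x\mu)\big],\\[2pt]
\dot\phi=-\frac{\alpha^2\mu^2}{4}-\eps\,\E\big[b(a+\frac x\mu)\big]-\frac\eps\mu\,\E\big[x\,b'(a+\frac x\mu)\big],\\[2pt]
\dot\mu=-2\eps\,\E\big[b'(a+\frac x\mu)\big].
\end{cases}
\end{equation}
We denote by $(\bar a,\bar\alpha,\bar\phi,\bar\mu)$ the solution starting from $(0,1,0,1)$, and by $S_{\rm eff}(t)$ the corresponding point of $M$.

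For small $\eps$, define $\Lambda>\eps\|b\|_{L^\infty}$ and $c>0$ by
\begin{equation}\label{Lc}
\E\big[\log(\Lambda-\eps b)\big]=\log\tfrac14,\qquad \frac2c=\E\Big[\frac1{\Lambda-\eps b}\Big],
\end{equation}
and set
\begin{gather*}
\alpha_*=\frac c{\sqrt\Lambda},\qquad \mu_*=\frac{2\Lambda}c,\qquad
a_*=\frac c{2\Lambda}\E\Big[\frac{\eps xb}{\Lambda-\eps b}\Big],\qquad
\phi_*=-\frac12\E\Big[x\log\Big(1-\frac{\eps b}\Lambda\Big)\Big],\\
S_*(t,x)=\frac{\alpha_*e^{i(\phi_*-\Lambda t)}}{x-a_*-ct+i/\mu_*}.
\end{gather*}
Then $S_*$ is a soliton of the unperturbed equation \eqref{free}. Our main result is the following.

\begin{theorem}\label{main}
Let $b\in H^1(\R)$ be real-valued. There are $\eps_0,C>0$, depending only on an upper bound for $\|b\|_{H^1}$, such that for $0<\eps\le\eps_0$ the solution of \eqref{PS} with $u(0)=\eta$ has the following properties.

{\rm(i)} For all $t\in\R$,
\begin{equation}\label{mainest}
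\|u(t)-S_*(t)\|_{L^2}\le C\eps,\qquad
\|u(t)-S_*(t)\|_{H^{1/2}}\le C\eps\sqrt{1+\eps|t|}.
\end{equation}

{\rm(ii)} As $t\to\pm\infty$, $\big\|(x-ct+i)^{-1}(u(t)-S_*(t))\big\|_{L^2}\to0$.

{\rm(iii)} There are $C^1$ functions $(a,\alpha,\phi,\mu)$ on $\R$, starting from $(0,1,0,1)$ and solving \eqref{eff} up to errors at most $C\eps^2$, such that \eqref{mainest} also holds with $\alpha e^{i\phi}\mu\eta(\mu(x-a))$ in place of $S_*$. For all $t\in\R$,
\begin{gather*}
|\alpha-\bar\alpha|+|\mu-\bar\mu|\le C\eps,\qquad |a-\bar a|+|\phi-\bar\phi|\le C(\eps+\eps^2|t|),\\
\|u(t)-S_{\rm eff}(t)\|_{H^{1/2}}\le C(\eps+\eps^2|t|).
\end{gather*}
\end{theorem}

The bounds on $u$ are optimal for every nonzero potential.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, fix $b\neq0$.

{\rm(i)} $\displaystyle\lim_{t\to\pm\infty}\dist_{L^2}(u(t),M)^2=\pi(1-2c)=8\pi\Var(b)\eps^2+O(\eps^3)$.

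{\rm(ii)} There is $\kappa>0$, depending only on $b$, such that
\[
\frac{\dist_{H^{1/2}}(u(t),M)^2}{\eps^3t}\longrightarrow\kappa\qquad\text{as }\eps\to0\text{ and }\eps t\to+\infty .
\]
For each sufficiently small fixed $\eps$, the norm $\|u(t)\|_{H^{1/2}}$ grows like $t^{1/2}$ as $t\to+\infty$.

{\rm(iii)} For all $t\in\R$, $\ \bar a-a=\big(4\Var(b)\eps^2+O(\eps^3)\big)t+O(\eps)$. Hence, for small $\eps$ and some $C_b>0$,
\[
\|u(t)-S_{\rm eff}(t)\|_{L^2}\ge C_b^{-1}\min(1,\eps^2|t|)-C_b\eps .
\]
\end{theorem}

The closest earlier result is \cite[Theorem 1.1]{P3}, which adapts the method of Holmer and Zworski \cite{HZ1,HZ2} for the nonlinear Schr\"odinger equation. It assumes in addition that $b'\in L^1$. For $0<\delta<\frac12$, it gives an $H^{1/2}$ error $O(\eps^{1/2+\delta/3})$ up to times of order $\eps^{-1/2+\delta}\log(1/\eps)$, with parameters solving \eqref{eff} up to $O(\eps^{1+2\delta/3})$. The approximation by $S_{\rm eff}$ is obtained there for $\delta>\frac3{10}$. We know of no later improvement. In Theorem \ref{main}, the $H^{1/2}$ error is $O(\eps)$ up to time $\eps^{-1}$, even for $S_{\rm eff}$. The soliton shape persists in $H^{1/2}$ for $t=o(\eps^{-3})$, and in $L^2$ forever.

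The starting point is an algebraic fact. In \cite{P3} the potential is regarded as destroying the integrability of \eqref{free}. It turns out that a Lax pair survives, for potentials of any size.

\begin{theorem}\label{lax}
Let $b\in L^\infty(\R)$ be real with $b'\in L^2+L^\infty$, and let $\eps>0$ and $u_0\in H^1_+$. Then \eqref{PS} has a unique solution $u\in C^1(\R,H^1_+)$ with $u(0)=u_0$, and
\[
\frac{d}{dt}L_u=[B_u,L_u],\qquad\text{where}\quad L_u=H_u^2+\eps T_b,\quad B_u=-iT_uT_{\bar u}.
\]
\end{theorem}

One consequence is that orbital stability in $L^2$ requires no decay of the potential. It holds, for instance, when $b$ is periodic and Lipschitz.

\begin{theorem}\label{bounded}
There are absolute constants $\sigma_0,C>0$ such that, in the setting of Theorem \ref{lax}, if $\sigma:=\eps\|b\|_{L^\infty}+\|u_0-\eta\|_{H^{1/2}}\le\sigma_0$, then
\[
\sup_{t\in\R}\ \inf_{a,\phi\in\R}\|u(t)-e^{i\phi}\eta(\cdot-a)\|_{L^2}\le C\sigma .
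\]
\end{theorem}

For $b=0$, the Lax pair is due to \cite{GG} on the circle and to \cite{P1} on the line. Xu \cite{Xu} studied a different perturbation, on the circle, which also retains a Lax pair. Given Theorem \ref{lax}, we follow the computation by which G\'erard and Pushnitski \cite{GP} obtained an explicit formula for the solutions of \eqref{free}. The idea of attaching a soliton to an eigenvector of the Lax operator comes from the soliton resolution theorems of Pocovnicu \cite{P2} and of G\'erard and Grellier \cite{GG26}, both for $b=0$.

In our case $L_\eta$ has one eigenvalue $\Lambda$, which carries the soliton. It also has continuous spectrum, which carries a radiation of size $\eps$. This gives the $L^2$ bound without a bootstrap argument. The potential then pushes the radiation to frequencies of order $\eps t$. To measure this effect, we identify $\int_0^t|u|^2ds$ with a spectral shift function in the sense of Krein. We bound it in $L^2$ by adapting Rumin's proof \cite{Ru} of Lieb--Thirring inequalities.

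Sections 2 and 3 treat the manifold of solitons and the effective dynamics. In Section 4 we prove Theorems \ref{lax} and \ref{bounded} and derive the equations for the parameters. Section 5 describes the spectrum of $L_\eta$, and Section 6 contains the main estimates. Theorems \ref{main} and \ref{sharp} are proved in Sections 7 and 8.

\section{Manifold of solitons}

We write $V=\eps b$, $D=-i\partial_x$, $\Pi_-=1-\Pi$ and $\jb{f,g}=\int f\bar g$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and $f\otimes g$ is the operator $h\mapsto\jb{h,g}f$. For $f\in H^{1/2}_+$ we have the standard identities
\begin{equation}\label{hankel}
\jb{H_fg,h}=\jb{H_fh,g},\qquad 2\pi\|H_f\|_{HS}^2=\jb{Df,f},\qquad \|f\|_{L^4}^4=2\|H_ff\|^2 .
\end{equation}

A point of $M$ is written $S=\gamma k$, where
\[
\gamma=\alpha e^{i\phi},\quad y=\frac1\mu,\quad p=a+iy,\quad k=\frac1{x-\bar p},\quad \theta=\frac{x-p}{x-\bar p},\quad \lambda=\frac{|\gamma|}{2y}.
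\]
Then $\jb{h,k}=2\pi ih(p)$ for $h\in L^2_+$, and $\|S\|^2=\pi|\gamma|^2/y$. Moreover
\[
\theta=1-2iyk,\qquad \bar k=\bar\theta k,\qquad 2iy|k|^2=\bar k-k .
\]
The operator $H_S$ has kernel $k^\perp=\theta L^2_+$ and norm $\lambda$, and
\begin{equation}\label{sol}
H_SS=2iy\lambda^2k,\qquad \Pi(|S|^2S)=\lambda^2\gamma(k+2iyk^2).
\end{equation}
The tangent space to $M$ at $S$ is $\operatorname{span}_\C\{k,k^2\}$. Its orthogonal complement is $\theta^2L^2_+$. The next lemma is an $L^2$ form of the decomposition used in \cite{P3}.

\begin{lemma}\label{decomp}
There is a smooth map $u\mapsto(\gamma,p)$, defined near $\eta$ in $L^2_+$, such that $w=u-S\in\theta^2L^2_+$ and $|\gamma-1|+|p-i|+\|w\|\le C\|u-\eta\|$.
\end{lemma}

\begin{proof}
The conditions $w(p)=w'(p)=0$ mean that $\gamma=2iyu(p)$ and $u(p)+2iyu'(p)=0$. For $u=\eta$, the left-hand side of the last equation is $(\bar p+i)/(p+i)^2$. It vanishes at $p=i$, where its real differential is invertible. The implicit function theorem applies.
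\end{proof}

\begin{lemma}\label{static}
Let $u=S+w\in H^1_+$, with $w\in\theta^2L^2_+$, $\frac12\le|\gamma|,y\le2$ and $\|H_w\|\le1$. Then
\begin{equation}\label{coerc}
\lambda^2\|w\|\le\|(H_u^2-\tfrac14)u\|+\big(|\lambda^2-\tfrac14|+C\|H_w\|\big)\|w\| .
\end{equation}
If moreover $\|u\|^2=\pi$, then
\begin{equation}\label{deficit}
\Delta(u):=\jb{Du,u}-\|u\|_{L^4}^4=\jb{Dw,w}+O(\|w\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde w=\bar\theta w\in\theta L^2_+$, so that $H_Sw=H_S\tilde w=0$. We have $H_uu=H_SS+H_wu$ and $\|H_wu\|\le C\|w\|$. By \eqref{hankel} and \eqref{sol},
\[
\jb{H_u^2u,\tilde w}=\jb{H_w\tilde w,H_SS+H_wu}=-2iy\lambda^2\int k|w|^2+O(\|H_w\|\|w\|^2).
\]
Also $\jb{u,\tilde w}=\int\theta|w|^2=\|w\|^2-2iy\int k|w|^2$. Hence
\[
\jb{(H_u^2-\lambda^2)u,\tilde w}=-\lambda^2\|w\|^2+O(\|H_w\|\|w\|^2).
\]
Since $|\jb{u,\tilde w}|\le\|w\|^2$, this gives \eqref{coerc}.

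Both $DS$ and $\Pi(|S|^2S)$ are orthogonal to $w$, and $\|w\|_{L^4}^4\le2\|w\|^2$ by \eqref{hankel}. Thus $\Delta(u)=\Delta(S)+\jb{Dw,w}+O(\|w\|^2)$. Finally, $\Delta(S)=2\pi\lambda^2-2\lambda^2\|S\|^2=2\lambda^2\|w\|^2$.
\end{proof}

\section{Effective dynamics}

Except in the proofs of Theorems \ref{lax} and \ref{bounded}, in Proposition \ref{propU} and in Lemma \ref{gap}, we assume that $\|b\|_{H^1}\le1$ and that $\eps$ is small. This can be arranged by rescaling $\eps$. In particular $\|V\|_{L^\infty}\le\eps$.

Let $\beta=\Pi V$. Cauchy's formula gives
\[
2\re\beta(p)=\E[V(a+yx)],\qquad 2\beta'(p)=\E[(1-ix)V'(a+yx)].
\]
System \eqref{eff} is therefore equivalent to
\begin{equation}\label{effc}
\dot p=2y\lambda^2+4iy^2\overline{\beta'(p)},\qquad
\frac{\dot\gamma}\gamma=-i\big(\lambda^2+2\re\beta(p)\big)+2y\beta'(p).
\end{equation}

\begin{lemma}\label{efflemma}
The solution of \eqref{eff} starting from $(0,1,0,1)$ is global. Uniformly in $t$,
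\[
\bar a=\tfrac t2+O(\eps),\qquad \bar\phi=-\big(\tfrac14+\E[V]\big)t+O(\eps),\qquad |\bar\alpha-1|+|\bar\mu-1|=O(\eps).
\]
\end{lemma}

\begin{proof}
Direct differentiation shows that \eqref{effc} conserves $|\gamma|^2/y=1$ and
\[
\lambda^2+2\re\beta(p)=\frac1{4y}+2\re\beta(p)=\frac14+\E[V].
\]
Since $\|\beta\|_{L^\infty}\le C\eps$, we obtain $y=y_1+O(|\beta(p)|)$ for a constant $y_1=1+O(\eps)$. It follows that $\beta'(p)=O(\eps)$, that the solution is global, and that $\re\dot p\ge\frac14$.

We bound $|\beta(p)|^2$ and $|\beta'(p)|^2$ by the Poisson integrals of $|\beta|^2$ and $|\beta'|^2$, and use $\re p$ as the integration variable. This gives
\[
\int_\R\big(|\beta(p)|^2+|\beta'(p)|^2\big)dt\le C\eps^2 .
\]
Since $\frac d{dt}\beta(p)=\frac12\beta'(p)+O(|\beta'(p)|^2)$, we deduce that $\int_0^ty^n\beta'(p)\,ds=O(\eps)$ for $n=1,2$. It remains to integrate \eqref{effc}, in which $2y\lambda^2=\frac12$.
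\end{proof}

\section{Lax pair and reparametrized evolution}

\begin{proof}[Proof of Theorem \ref{lax}]
Multiplication by $V$ is bounded on $H^1$, so the contraction principle gives a unique local solution in $H^1_+$. It satisfies
\begin{equation}\label{cons}
\frac d{dt}\|u\|^2=0,\quad \frac d{dt}\Big(\|u\|_{L^4}^4+2\int V|u|^2\Big)=0,\quad
\frac d{dt}\jb{Du,u}=-\int V'|u|^2 .
\end{equation}
The last term is $O(\|u\|_{H^{1/2}}^2)$, so the $H^{1/2}$ norm is bounded on bounded intervals. We also have $\frac d{dt}\|u\|_{H^1}\le C(1+\|u\|_{L^\infty}^2)\|u\|_{H^1}$. As in \cite{GG}, the Brezis--Gallou\"et inequality
\[
\|u\|_{L^\infty}^2\le C(1+\|u\|_{H^{1/2}}^2)\log(2+\|u\|_{H^1})
\]
then shows that the solution is global.

Put $W=|u|^2+V$, so that $i\dot u=T_Wu$. On $L^2_+$ we have
\[
H_u^2=\Pi u\Pi_-\bar u\Pi=T_{|u|^2}-T_uT_{\bar u},\qquad L_u=T_W-T_uT_{\bar u}.
\]
Write $\dot u=-iWu+i\Pi_-(Wu)$. Multiplication by $\Pi_-(Wu)$ preserves the range of $\Pi_-$, so this term does not contribute to the derivative of $\Pi u\Pi_-$ or of its adjoint. Since $W$ commutes with $|u|^2$, we get
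\[
\frac d{dt}L_u=-i\Pi[W,u\Pi_-\bar u]\Pi=i\Pi[W,u\Pi\bar u]\Pi .
\]
The self-adjoint operator $u\Pi\bar u$ takes values in $L^2_+$, so it equals $T_uT_{\bar u}\Pi$. The right-hand side is therefore $i[T_W,T_uT_{\bar u}]=[B_u,L_u]$.
\end{proof}

Let $\Dom X$ be the set of $h\in L^2_+$ such that $xh-I(h)\in L^2_+$ for some constant $I(h)$, and put $Xh=xh-I(h)$. This is the operator $A^*$ of \cite{GP}. It is the adjoint of multiplication by $x$ in $L^2_+$, and $\im\jb{Xh,h}=-\pi|I(h)|^2$. For $z\in\C_+$, its resolvent $R_z=(X-z)^{-1}$ is the Toeplitz operator with symbol $(x-z)^{-1}$. Thus
\begin{equation}\label{Rz}
R_zh=\frac{h-h(z)}{x-z},\qquad R_z^*h=\frac h{x-\bar z},\qquad
\widehat{R_zh}(\xi)=i\int_\xi^\infty e^{iz(\xi'-\xi)}\hat h(\xi')\,d\xi'
\end{equation}
for $\xi>0$. If $K$ is bounded and self-adjoint, then $(X+K-z)^{-1}$ exists, has norm at most $1/\im z$, and has nonnegative imaginary part.

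Let $U(t)$ be the unitary solution of $\dot U=B_uU$, $U(0)=1$. Put $L_0=L_{u_0}$ and
\[
K(t)=\frac1{2\pi}\int_0^te^{-isL_0}u_0\otimes e^{-isL_0}u_0\,ds .
\]

\begin{proposition}\label{propU}
In the setting of Theorem \ref{lax}, $U(t)$ maps $\Dom X$ onto itself, and
\[
U^*L_uU=L_0,\qquad u(t)=Ue^{-itL_0}u_0,\qquad U^*XU=X+K(t),\qquad I(Uh)=I(h).
\]
\end{proposition}

\begin{proof}
The first identity follows from Theorem \ref{lax}. The second follows from $\dot u=B_uu-iL_uu$. For the other two we argue as in \cite{GP}. If $F,xF\in L^2$, then $x\Pi F=\Pi(xF)+\frac i{2\pi}\int F$. Take $F=\bar uh$ with $h\in\Dom X$. Since $\Pi\bar u=0$, we get $xT_{\bar u}h=T_{\bar u}Xh+\frac i{2\pi}\jb{h,u}$. Multiplication by $-iu$ gives
\[
I(B_uh)=0,\qquad XB_uh=B_uXh+\tfrac1{2\pi}\jb{h,u}u .
\]
Hence $B_u$ is bounded on $\Dom X$ for the graph norm, and depends continuously on $t$. So $U(t)$ is an isomorphism of $\Dom X$. The functional $I$ is continuous for the graph norm, and we conclude by differentiating $I(Uh)$ and $U^*XUh$.
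\end{proof}

Since $h(z)=-I(R_zh)$, the formula of \cite{GP} extends to \eqref{PS}:
\[
u(t,z)=-I\big((X+K(t)-z)^{-1}e^{-itL_0}u_0\big),\qquad z\in\C_+ .
\]

\begin{lemma}\label{gap}
Let $\sigma$, as in Theorem \ref{bounded}, be small. At all times,
\begin{equation}\label{gap1}
\|(H_u^2-\tfrac14)u\|\le C\sigma,\qquad \|H_u\|^2\|u\|^2\le\|H_uu\|^2+C\sigma^2 .
\end{equation}
If $u(t)=S+w$ with $w\perp k$ and $\frac12\le|\gamma|,y\le2$, then
\begin{equation}\label{gap2}
\|H_w\|\le C(\sqrt\sigma+\|w\|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hankel}, $\|L_0-H_\eta^2\|\le C\sigma$. Also $H_\eta^2=\frac1{4\pi}\eta\otimes\eta$. By Proposition \ref{propU}, $L_u$ has a simple eigenvalue $\frac14+O(\sigma)$, the rest of its spectrum lies in $[-C\sigma,C\sigma]$, and
\[
\|(L_u-\tfrac14)u\|=\|(L_0-\tfrac14)u_0\|\le C\sigma .
\]
Since $\|L_u-H_u^2\|\le\sigma$, the same three statements hold for $H_u^2$. Hence $u$ is within $C\sigma$ of the top eigenspace of $H_u^2$. This gives \eqref{gap1}, as well as
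\[
\|H_uh\|^2\le C\sigma\|h\|^2+C|\jb{h,u}|^2 .
\]
For $h\perp k$ we have $H_wh=H_uh$ and $\jb{h,u}=\jb{h,w}$. Together with $\|H_wk\|\le C\|w\|$, this proves \eqref{gap2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $d(t)$ be the infimum in the statement, and let $\delta$ be a small absolute constant. Suppose that $d(t)\le\delta$. Lemma \ref{decomp}, applied after a translation and a rotation, gives $u(t)=S+w$ with $||\gamma|-1|+|y-1|+\|w\|\le C\delta$. For $\delta$ and $\sigma_0$ small, \eqref{coerc} and Lemma \ref{gap} imply that $\|w\|\le C\sigma$. Then
\[
\|S\|^2=\pi+O(\sigma),\qquad \lambda^2\|S\|^2=\|H_SS\|^2=\|H_uu\|^2+O(\sigma)=\tfrac\pi4+O(\sigma).
\]
Thus $|\gamma|$ and $y$ are $1+O(\sigma)$, and $d(t)\le C\sigma$. Since $d$ is continuous and $d(0)\le\sigma$, this bound holds for all $t$ if $C\sigma_0<\delta$.
\end{proof}

\begin{proposition}\label{modul}
Let $u(0)=\eta$. Suppose that $u=S+w$ with $C^1$ parameters, where $w\in\theta^2L^2_+$, $\frac12\le|\gamma|,y\le2$ and $\|w\|\le C\eps$. Then $(\gamma,p)$ solves \eqref{effc} up to errors $O(\eps^2)$.
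\end{proposition}

\begin{proof}
Write $\dot\gamma=\gamma(-i\lambda^2+n_1)$, $\dot p=2y\lambda^2+n_2$ and $w=\theta^2h$. By \eqref{sol} and the identity $\dot\theta=\theta(\dot{\bar p}k-\dot p\bar k)$,
\begin{align*}
i\dot S&=\Pi(|S|^2S)+i\gamma(n_1k+\bar n_2k^2),\\
i\dot w&=i\theta^2\dot h+2|S|^2w+2i(\bar n_2k-n_2\bar k)w .
\end{align*}
Since $\bar k=\bar\theta k$, we have $|S|^2w\in L^2_+$ and $\Pi(S^2\bar w)=0$. So the term $2|S|^2w$ cancels the linear part of the nonlinearity, and \eqref{PS} becomes
\begin{multline*}
i\gamma(n_1k+\bar n_2k^2)+i\theta^2\dot h+2i(\bar n_2k-n_2\bar k)w\\
=\Pi\big(VS+Vw+2S|w|^2+\bar Sw^2+|w|^2w\big).
\end{multline*}
Let $Q$ be the orthogonal projector onto $\operatorname{span}\{k,k^2\}$. It annihilates $\theta^2\dot h$. By \eqref{hankel} and \eqref{gap2}, $\|w\|_{L^3}^3\le\|w\|\|w\|_{L^4}^2\le C\eps^2$. Therefore
\[
n_1k+\bar n_2k^2=-iQ\Pi(Vk)+O(\eps|n_2|+\eps^2).
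\]
In particular $n_2=O(\eps)$. Now $\Pi(Vk)=(\beta+\overline{\beta(p)})k$, and $Q$ preserves the value and the first derivative at $p$. Hence
\[
Q\Pi(Vk)=\big(2\re\beta(p)+2iy\beta'(p)\big)k+4y^2\beta'(p)k^2 ,
\]
which gives the result.
\end{proof}

\section{Spectrum of the Lax operator}

From now on $u_0=\eta$. Put $e=\eta/\sqrt\pi$ and $\theta_0=(x-i)/(x+i)$. Then $L_0=\frac14e\otimes e+T_V$ and $L^2_+=\C e\oplus\theta_0L^2_+$. With $g_b=\Pi(b\bar\eta)=R_i\Pi b\in H^1_+$, we have
\begin{equation}\label{block}
T_be=\E[b]e+\pi^{-1/2}\theta_0g_b,\qquad T_b(\theta_0h)=\theta_0T_bh+\pi^{-1/2}\jb{h,g_b}e .
\end{equation}
Set
\[
\Omega=\exp\big(-\Pi\log(1-V/\Lambda)\big),\qquad\gamma_*=\alpha_*e^{i\phi_*}.
\]
The factorization used in the next proof is classical in the spectral theory of Toeplitz operators; see \cite{Ro}.

\begin{lemma}\label{spec}
{\rm(a)} The spectral measure of $T_b$ at $g_b$ has a density bounded by $C$.

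{\rm(b)} The spectrum of $L_0$ outside $[-\eps,\eps]$ consists of the simple eigenvalue $\Lambda$. The projection of $\eta$ onto the eigenspace is $\psi=\gamma_*\eta\Omega$, and $\|\psi\|^2=2\pi c$.

{\rm(c)} The spectral measure of $L_0$ at $r=\eta-\psi$ has a density bounded by $C\eps$.
\end{lemma}

\begin{proof}
For $\zeta\in\C\setminus[-\eps,\eps]$, let $G(\zeta)=\zeta\exp\E[\log(1-V/\zeta)]$. Then $|G(\zeta)|\le|\zeta|+\eps$. On $(\eps,\infty)$, $G$ is increasing and $|G(\zeta)-\zeta|\le\eps$. The first equation in \eqref{Lc} reads $G(\Lambda)=\frac14$, so it has a unique solution, and $|\Lambda-\frac14|\le\eps$.

For real $\zeta>\eps$, put $\Omega_\zeta=\exp(-\Pi\log(1-V/\zeta))$. Then $\Omega_\zeta^{\pm1}\in1+H^1_+$. We have $|\Omega_\zeta|^2=\zeta/(\zeta-V)$ on $\R$, and $|\Omega_\zeta(i)|^2=\zeta/G(\zeta)$. Hence
\begin{equation}\label{fact}
(\zeta-T_V)(\eta\Omega_\zeta)=\zeta\,\Pi\big(\eta/\overline{\Omega_\zeta}\big)=\zeta\eta\big/\overline{\Omega_\zeta(i)} .
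\end{equation}
It follows that $\jb{(\zeta-T_V)^{-1}e,e}=1/G(\zeta)$, and by analyticity this holds for all $\zeta\notin[-\eps,\eps]$. For nonreal $\zeta$, the Schur complement formula for \eqref{block} and the formula for a rank-one perturbation give
\begin{align*}
\frac{\eps^2}\pi\jb{(\zeta-T_V)^{-1}g_b,g_b}&=\zeta-\E[V]-G(\zeta),\\
\jb{(\zeta-L_0)^{-1}e,e}&=\frac1{G(\zeta)-\frac14}.
\end{align*}
For $|\zeta|\le2\eps$, both right-hand sides have imaginary part $O(\eps)$. Stieltjes inversion gives (a), and shows that the spectral measure of $L_0$ at $\eta$ has density $O(\eps)$ on $[-\eps,\eps]$.

By the min-max principle, the spectrum of $L_0$ outside $[-\eps,\eps]$ is at most one simple eigenvalue. Since $|\Omega(i)|^2=4\Lambda$, \eqref{fact} shows that $L_0(\eta\Omega)=\Lambda\eta\Omega$. This also completes the proof of (c). Finally, $\E[|\Omega|^2]=2\Lambda/c=\mu_*$ and $\arg\Omega(i)=-\phi_*$. So the projection of $\eta$ is $\mu_*^{-1}\overline{\Omega(i)}\eta\Omega=\gamma_*\eta\Omega$, and its squared norm is $4\pi\Lambda/\mu_*=2\pi c$.
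\end{proof}

Write $4(\Lambda-V)=\exp(q)$. Then $\E[q]=0$ and $q=-4(V-\E[V])+O(\eps^2)$, so $\E[\exp(\pm q)]=1+8\eps^2\Var(b)+O(\eps^3)$. Consequently
\begin{equation}\label{expand}
\Lambda=\tfrac14+\E[V]+O(\eps^2),\qquad c=\tfrac12-4\eps^2\Var(b)+O(\eps^3).
\end{equation}
Since $H^1$ is an algebra, we also have
\begin{equation}\label{small}
\|\Omega-1-4\beta\|_{H^1}\le C\eps^2,\qquad |\gamma_*-1|+|\mu_*-1|+|a_*|+\|r\|_{H^1}\le C\eps .
\end{equation}

We next study the linear evolutions
\[
v(t)=e^{-itL_0}r,\qquad \varphi(\tau)=e^{-i\tau T_b}g_b .
\]
Both are $C^1$ with values in $H^1_+$. Lemma \ref{spec} and Plancherel's theorem give, for all $g\in L^2_+$,
\begin{equation}\label{kato}
\int_\R|\jb{v(t),g}|^2dt\le C\eps\|g\|^2,\qquad \int_\R|\jb{\varphi(\tau),g}|^2d\tau\le C\|g\|^2 .
\end{equation}
Let $\Pi_N$ be the projector onto the frequencies in $[0,N]$, and let $\Pi_N^\perp=\Pi-\Pi_N$.

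\begin{lemma}\label{linear}
For $t,T\ge0$,
\begin{gather}
\|v(t)+4\eps\theta_0\varphi(\eps t)\|\le C\eps^2,\label{lin1}\\
\|v(t)\|_{H^{1/2}}^2\le C\eps^2(1+\eps t),\qquad \Big\|\int_0^T|\varphi(\tau)|^2d\tau\Big\|\le C(1+T).\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
Since $v\perp\psi$, we have $\jb{v,e}=\pi^{-1/2}\jb{v,r}$. This function of $t$ is $O(\eps^2)$ uniformly, and $O(\eps^{3/2})$ in $L^2(\R)$ by \eqref{kato}. Write $v=\jb{v,e}e+\theta_0q$. By \eqref{block} and \eqref{small},
\[
i\dot q=T_Vq+\eps\pi^{-1/2}\jb{v,e}g_b,\qquad q(0)=-\gamma_*R_i(\Omega-1)=-4\eps g_b+O(\eps^2).
\]
By \eqref{kato} and duality, the Duhamel term $\eps\int_0^t\jb{v(s),e}\varphi(\eps(t-s))\,ds$ has norm at most $C\eps\cdot\eps^{3/2}\cdot\eps^{-1/2}$. This proves \eqref{lin1}.

For \eqref{lin2} we use the argument of \cite{Ru}. Let $\rho=\int_0^t|v(s)|^2ds$. By \eqref{kato}, $\int_0^t|\Pi_Nv(s,x)|^2ds\le C\eps N$ for every $x$. Hence
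\[
(\rho-2C\eps N)_+\le2\int_0^t|\Pi_N^\perp v(s)|^2ds .
\]
Integrating in $x\in\R$ and $N>0$, we get $\|\rho\|^2\le C\eps\int_0^t\jb{Dv,v}ds$. On the other hand,
\[
\frac d{dt}\jb{Dv,v}=-\int V'|v|^2+O(|\jb{v,e}|\,\|v\|)=-\int V'|v|^2+O(\eps^3).
\]
So $m=\sup_{[0,t]}\jb{Dv,v}$ satisfies $m\le C\eps^2+C\eps^3t+C\eps(\eps tm)^{1/2}$. This gives the first bound in \eqref{lin2}.

In the same way, $m=\sup_{[0,T]}\jb{D\varphi,\varphi}$ satisfies $\|\int_0^T|\varphi|^2d\tau\|^2\le CTm$ and $m\le C+C(Tm)^{1/2}$. This gives the second bound.
\end{proof}

\section{Main estimates}

The aim of this section is to estimate, for $t\ge0$, the function
\[
\Xi_t(x)=\int_0^t|u(s,x)|^2ds-2\int_0^{ct}|\eta(x-s)|^2ds .
\]
Let $f=\psi/\|\psi\|$ and $P=f\otimes f$. Since $e^{-isL_0}\eta=e^{-i\Lambda s}\psi+v(s)$, we have
\begin{equation}\label{Ksplit}
K(t)=ctP+K',\qquad 2\pi K'=j\otimes\psi+\psi\otimes j+\int_0^tv(s)\otimes v(s)\,ds,
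\end{equation}
where
\begin{equation}\label{j}
j=j(t)=\int_0^te^{i\Lambda s}v(s)\,ds=i(\Lambda-L_0)^{-1}\big(r-e^{i\Lambda t}v(t)\big).
\end{equation}
The inverse is taken on $f^\perp$, so $\|j\|\le C\eps$. We also have
\[
\Lambda j=i(r-e^{i\Lambda t}v)+\tfrac14\jb{j,e}e+T_Vj,
\]
and $T_V$ has norm $O(\eps)$ on $H^{1/2}_+$. Hence $\|j\|_{H^{1/2}}^2\le C\eps^2(1+\eps t)$ by \eqref{lin2}. Define
\[
Z=\frac1{2\pi}\Big(\eps\,\psi\otimes\psi+\eps^{-1}j\otimes j+\int_0^tv\otimes v\,ds\Big).
\]
By \eqref{kato} and \eqref{lin2},
\begin{equation}\label{Z}
-Z\le K'\le Z,\qquad\|Z\|\le C\eps,\qquad \Tr\big((1+D)Z\big)\le C\eps(1+\eps t)^2 .
\end{equation}
Thus $K(t)$ is, uniformly in time, a small perturbation of the rank-one operator $ctP$.

For $s\in\R$ and $z\in\C_+$, put $F(z)=\jb{R_zf,f}$ and
\begin{equation}\label{rank1}
R_{s,z}:=(X+sP-z)^{-1}=R_z-\frac s{1+sF(z)}\,R_zf\otimes R_z^*f .
\end{equation}
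Let $\varpi_s(z)=|z+i|^{-1}+|z+i-s|^{-1}$. Note that $\varpi_s\le2$ and $|s|\le|z+i|\,|z+i-s|\,\varpi_s(z)$.

\begin{lemma}\label{resolv}
Uniformly in $s\in\R$, $z\in\C_+$, $N\ge1$ and $h\perp f$,
\begin{gather}
1+sF(z)=\frac{z+i-s}{z+i}\big(1+O(\eps\varpi_s(z))\big),\label{resa}\\
\|\Pi_N(R_{s,z}-R_z)\Pi_N\|\le CN,\label{resb}\\
\|R_{s,z}^*h-R_z^*h\|\le\frac{C\eps|s|}{|z+i-s|}\,\|R_z^*f\|\,\|R_z^*h\| .\label{resc}
\end{gather}
\end{lemma}

\begin{proof}
Let $d=|\Omega|^2-1=V/(\Lambda-V)$ and $d_+=\Pi d$. Then $\|d_+\|_{L^\infty}\le C\eps$ and $|f|^2=(1+d)/(\pi\mu_*(1+x^2))$. Hence
\[
(z+i)F(z)+1=\int\frac{(x+i)|f|^2}{x-z}dx=\frac{2i}{\mu_*}\,\frac{d_+(z)-d_+(i)}{z-i}.
\]
By the maximum principle, the right-hand side is $O(\eps/|z+i|)$. This gives \eqref{resa}. In particular,
\begin{equation}\label{coef}
\Big|\frac s{1+sF(z)}\Big|\le\frac{2|s|\,|z+i|}{|z+i-s|}.
\end{equation}

We have $(X+i)f=I(f)(\Omega-1)$, which is $O(\eps)$ in $H^1$, and
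\begin{equation}\label{Rf}
(z+i)R_zf=R_z(X+i)f-f .
\end{equation}
For $h\perp f$ this yields $|\jb{h,R_zf}|\le C\eps|z+i|^{-1}\|R_z^*h\|$. Then \eqref{resc} follows from \eqref{rank1} and \eqref{coef}.

By the Fourier formula in \eqref{Rz} and Hardy's inequality, $\|R_zg\|\le2\|Dg\|$. So \eqref{Rf} gives $\|R_zf\|\le C/|z+i|$. The same formula shows that $\|\Pi_NR_z^*\|=\|R_z\Pi_N\|\le N$. Moreover, $\|\Pi_N(x-\bar z)^{-1}\|\le\sqrt{2\pi N}$ and
\[
(\bar z+i)R_z^*f=\frac{I(f)}{x-\bar z}+R_z^*(X+i)f-f .
\]
Thus both $\|\Pi_NR_z^*f\|$ and $|z-i|\,\|\Pi_NR_z^*f\|$ are $O(N)$, so $\|\Pi_NR_z^*f\|\le CN/|z+i|$. With \eqref{coef}, the left-hand side of \eqref{resb} is at most $CN\varpi_s(z)$.
\end{proof}

For a self-adjoint trace class operator $A$ and $z\in\C_+$, the determinant $\det(1+AR_z)$ does not vanish. We define the spectral shift function
\[
\Theta_A(z)=\tfrac1\pi\arg\det(1+AR_z),
\]
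where the branch is continuous in $A$ and $\Theta_0=0$. Along a $C^1$ path of such operators,
\begin{equation}\label{dTheta}
\frac d{d\vartheta}\Theta_{A_\vartheta}(z)=\frac1\pi\im\Tr\big(\dot A_\vartheta(X+A_\vartheta-z)^{-1}\big).
\end{equation}
Hence $\Theta_A(z)$ is nondecreasing in $A$. The function $\jb{(X+A-z)^{-1}h,h}$ has nonnegative imaginary part and is bounded by $\|h\|^2/\im z$. It is therefore the Stieltjes transform of a positive measure of mass at most $\|h\|^2$. With \eqref{dTheta}, this gives
\begin{equation}\label{L1}
\int_\R(\Theta_{A+A'}-\Theta_A)(x+iy)\,dx\le\Tr A'\qquad\text{for }A'\ge0,\ y>0 .
\end{equation}
We need an $L^2$ counterpart of this inequality. The facts about trace class operators used in its proof can be found in \cite{Si}.

\begin{lemma}\label{ssf}
Let $A$ and $Y$ be self-adjoint and trace class, with $-Y\le A\le Y$ and $\|Y\|\le\ell$. For all $s\in\R$ and $y>0$,
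\[
\int_\R|\Theta_{sP+A}-\Theta_{sP}|^2(x+iy)\,dx\le C\ell\,\Tr\big((1+D)Y\big).
\]
\end{lemma}

\begin{proof}
By monotonicity, it suffices to bound $\Theta^\pm=\pm(\Theta_{sP\pm Y}-\Theta_{sP})\ge0$. Fix $N\ge1$. Then $Y\le Y_1+Y_2$, with $Y_1=2\Pi_NY\Pi_N$ and $Y_2=2\Pi_N^\perp Y\Pi_N^\perp$. We claim that
\begin{equation}\label{low}
|\Theta_{sP\pm Y_1}(z)-\Theta_{sP}(z)|\le C_1\ell N\qquad\text{for all }z\in\C_+ .
\end{equation}

Let $\tau_n$ be the eigenvalues of $T=Y_1^{1/2}R_{s,z}Y_1^{1/2}$, ordered by decreasing modulus. They satisfy $\im\tau_n\ge0$. Since $\det(1\pm\vartheta Y_1R_{s,z})=\prod_n(1\pm\vartheta\tau_n)\ne0$, the left-hand side of \eqref{low} equals
\begin{equation}\label{sum}
\frac1\pi\sum_n\int_0^1\frac{\im\tau_n}{|1\pm\vartheta\tau_n|^2}\,d\vartheta .
\end{equation}
Each integral is at most $\pi$, and it is at most $4\im\tau_n$ if $|\tau_n|\le\frac12$.

The operator $\im R_z$ is the Toeplitz operator with symbol $\im(x-z)^{-1}$, so $\Tr(\Pi_N\im R_z\,\Pi_N)=N/2$. The operator in \eqref{resb} has rank at most one. By Lidskii's theorem,
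\[
\sum_n\im\tau_n=\im\Tr T\le2\ell\,\Tr(\Pi_N\im R_{s,z}\,\Pi_N)\le C\ell N .
\]

It remains to count the eigenvalues with $|\tau_n|>\frac12$. Divide $[0,N]$ into $n$ equal intervals. By \eqref{Rz}, $\Pi_NR_z\Pi_N$ is the sum of a block diagonal operator of norm at most $N/n$ and an operator of rank at most $n-1$. Its $n$-th singular value is thus at most $N/n$. By \eqref{resb}, the $n$-th singular value of $T$ is at most $C\ell N/n$. Weyl's inequality gives $|\tau_n|^n\le(C\ell N)^n/n!$, and hence $|\tau_n|\le3C\ell N/n$. So $O(\ell N)$ eigenvalues have modulus above $\frac12$. In view of \eqref{sum}, this proves \eqref{low}.

By monotonicity, \eqref{low} and \eqref{L1},
\[
\int_\R\big(\Theta^\pm(x+iy)-C_1\ell N\big)_+dx\le\Tr Y_2=2\Tr(\Pi_N^\perp Y)\qquad(N\ge1).
\]
For $0\le N<1$, the left-hand side is at most $\Tr Y$ by \eqref{L1}. Integration over $N>0$ gives
\[
\frac1{2C_1\ell}\int_\R\Theta^\pm(x+iy)^2dx\le\Tr Y+2\Tr(DY).\qedhere
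\]
\end{proof}

We denote by $\mathcal Pg(z)=\frac1\pi\im\int g(x)(x-z)^{-1}dx$ the Poisson integral of a real function $g$.

\begin{proposition}\label{Xi}
For $t\ge0$ we have $\|\Xi_t\|\le C\eps(1+\eps t)$. For each fixed $z\in\C_+$,
\begin{equation}\label{Xiweak}
\mathcal P\Xi_t(z)=\int_0^t\mathcal P|v(s)|^2(z)\,ds+O_z(\eps+\eps^3t).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dTheta} and Proposition \ref{propU},
\[
\frac d{dt}\Theta_{K(t)}(z)=\frac1{2\pi^2}\im\jb{R_zu(t),u(t)}=\frac1{2\pi}\mathcal P|u(t)|^2(z).
\]
By \eqref{resa},
\[
\Theta_{ctP}(z)=\frac1\pi\arg\big(1+ctF(z)\big)=\frac1\pi\int_0^{ct}\mathcal P|\eta(\cdot-s)|^2(z)\,ds+O(\eps\varpi_{ct}(z)).
\]
Therefore
\begin{equation}\label{Xissf}
\mathcal P\Xi_t=2\pi\big(\Theta_{ctP+K'}-\Theta_{ctP}\big)+O(\eps\varpi_{ct}).
\end{equation}
The function $\varpi_{ct}$ is uniformly bounded in $L^2$ on horizontal lines. Lemma \ref{ssf} and \eqref{Z} give $\|\mathcal P\Xi_t(\cdot+iy)\|\le C\eps(1+\eps t)$. We let $y\to0$ to obtain the first assertion.

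For the second, apply \eqref{dTheta} to the path $ctP+\vartheta K'$, $0\le\vartheta\le1$, and insert \eqref{Ksplit}. The terms $j\otimes\psi$ and $\psi\otimes j$ contribute $O_z(\eps)$. Since $\|K'\|\le C\eps$, the resolvent along the path is $R_{ct,z}+O_z(\eps)$. Since $v(s)\perp f$, \eqref{resc} gives
\[
\jb{(X+ctP+\vartheta K'-z)^{-1}v(s),v(s)}=\jb{R_zv(s),v(s)}+O_z(\eps^3).
\]
Together with \eqref{Xissf}, this proves \eqref{Xiweak}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The function $-\overline{u(-t,-x)}$ solves \eqref{PS} with potential $b(-x)$ and datum $\eta$, and $S_*$ transforms in the same way. So it suffices to prove (i) and (ii) for positive times.

\medskip
\noindent\emph{Step 1. The $L^2$ bound.}
Recall that $(X+i)f=I(f)(\Omega-1)$. Since $\int(\Omega-1)\eta=0$ and $\E[|\Omega|^2]=\mu_*$, we find
\[
q_*:=\jb{Xf,f}=-i+\frac1{\mu_*}\E\big[(x+i)(|\Omega|^2-1)\big]=a_*-\frac i{\mu_*}.
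\]
Put $g(t)=(X-q_*)\psi+cj(t)$. Then $g(t)\perp f$ and $\|g(t)\|\le C\eps$. By \eqref{Ksplit}, $K(t)\psi=ct\psi+cj$. Proposition \ref{propU} now gives
\[
(X-q_*-ct)U\psi=Ug,\qquad I(U\psi)=I(\psi)=\gamma_* .
\]
This means that $U\psi=(\gamma_*+Ug)/(x-q_*-ct)$. Since $u=e^{-i\Lambda t}U\psi+Uv$, we obtain the identity
\begin{equation}\label{key}
u(t)-S_*(t)=e^{-i\Lambda t}\frac{U(t)g(t)}{x-q_*-ct}+U(t)v(t).
\end{equation}
As $U(t)$ is unitary, both terms are $O(\eps)$ in $L^2$.

\medskip
\noindent\emph{Step 2. The parameters.}
By Step 1 and \eqref{small}, $e^{i\Lambda t}u(t,\cdot+ct)$ stays within $C\eps$ of $\eta$ for all $t\in\R$. It is a $C^1$ function of $t$ with values in $L^2_+$. Lemma \ref{decomp} gives $u=S+w$ with $C^1$ parameters starting from $(0,1,0,1)$, with $w\in\theta^2L^2_+$, and with
\begin{equation}\label{param}
|a-ct|+|\alpha-1|+|\phi+\Lambda t|+|\mu-1|+\|w\|\le C\eps .
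\end{equation}
In particular $\|S-S_*\|_{H^1}\le C\eps$. By Proposition \ref{modul}, the parameters solve \eqref{eff} up to $O(\eps^2)$. Their comparison with $(\bar a,\bar\alpha,\bar\phi,\bar\mu)$ follows from \eqref{param}, \eqref{expand} and Lemma \ref{efflemma}. It implies that $\|S-S_{\rm eff}\|_{H^1}\le C(\eps+\eps^2|t|)$.

\medskip
\noindent\emph{Step 3. The $H^{1/2}$ bound.}
Since $\Delta(\eta)=0$, \eqref{cons} gives
\[
\Delta(u(t))=-\int V'\int_0^t|u|^2ds\,dx+2\int V|u(t)|^2-2\int V|\eta|^2 .
\]
On the other hand,
\[
\int V'\int_0^{ct}|\eta(x-s)|^2ds\,dx=\int V|\eta(\cdot-ct)|^2-\int V|\eta|^2 .
\]
By Step 1, $|u(t)|^2-|\eta(\cdot-ct)|^2$ is $O(\eps)$ in $L^1$. Therefore
\begin{equation}\label{DeltaXi}
\Delta(u(t))=-\int V'\,\Xi_t+O(\eps^2).
\end{equation}
By \eqref{gap2}, $\|H_w\|\le1$, so \eqref{deficit} applies. With Proposition \ref{Xi}, we get
\begin{equation}\label{wH}
\|w\|_{H^{1/2}}^2\le\|w\|^2+\jb{Dw,w}=\Delta(u(t))+O(\eps^2)\le C\eps^2(1+\eps t).
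\end{equation}
In view of Step 2, this completes the proof of (i) and (iii).

\medskip
\noindent\emph{Step 4. Local convergence.}
Let $z=ct+i$ and $k_t=(x-ct+i)^{-1}$, so that $R_z^*$ is multiplication by $k_t$. By Proposition \ref{propU},
\[
U^*R_z^*U=(1+R_{ct,z}^*K')^{-1}R_{ct,z}^* .
\]
Here $\|R_{ct,z}^*K'\|\le C\eps$. Since $|f|\le C|\eta|$, we have $\|R_z^*f\|\le C/(1+ct)$. So \eqref{resc} gives
\[
\|k_tUh\|\le C\|k_th\|\qquad\text{for all }h\perp f .
\]

We show that $\|k_tg(t)\|+\|k_tv(t)\|\to0$. Clearly $\|k_th\|\to0$ for fixed $h$. By \eqref{j}, it remains to treat $e^{-itL_0}h$ for $h=r$ and for $h=(\Lambda-L_0)^{-1}r$. By Lemma \ref{spec}, these two vectors are orthogonal to $\ker L_0$, so they lie in the closure of the range of $L_0$. It is thus enough to show that $\|k_tL_0\|\to0$ in operator norm. This follows from $\|k_te\|\to0$, from the identity
\[
k_tT_Vh=\Pi(k_tVh)+\frac1{2\pi i}\Big(\int k_tVh\Big)k_t ,
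\]
and from the fact that $k_tV\to0$ in $L^2\cap L^\infty$. We conclude that
\begin{equation}\label{local}
\|k_tU(t)g(t)\|+\|k_tU(t)v(t)\|\longrightarrow0 .
\end{equation}
With \eqref{key}, this proves (ii). \qed

\section{Proof of Theorem \ref{sharp}}

\noindent\emph{Proof of} (i).
By symmetry, let $t\to+\infty$. By \eqref{key} and \eqref{local}, $u-S_*=Uv+o(1)$ in $L^2$, and $(Uv)(\cdot+ct)$ tends weakly to $0$. Also $\|Uv\|^2=\|r\|^2=\pi-2\pi c$. The points $S'\in M$ within $C\eps$ of $u(t)$, translated by $-ct$, lie in a fixed compact subset of $L^2$. Uniformly over these points,
\[
\|u-S'\|^2=\|S_*-S'\|^2+\pi(1-2c)+o(1).
\]
Minimizing over $S'$ and using \eqref{expand} gives (i).

\medskip
\noindent\emph{Proof of} (ii).
We first show that
\begin{equation}\label{distDelta}
\dist_{H^{1/2}}(u(t),M)^2=\Delta(u(t))+O(\eps^2).
\end{equation}
The upper bound is contained in \eqref{wH}. If $S'\in M$, then $H_{S'}$ vanishes on a hyperplane. By \eqref{hankel} and \eqref{gap1},
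\[
\|u-S'\|_{H^{1/2}}^2\ge2\pi\|H_u-H_{S'}\|_{HS}^2\ge2\pi\big(\|H_u\|_{HS}^2-\|H_u\|^2\big)\ge\Delta(u)-C\eps^2 .
\]
This proves \eqref{distDelta}.

Next we consider the linear evolution $\varphi$. For $z\in\C_+$, \eqref{Rz} gives
\[
\frac d{d\tau}\jb{R_z\varphi,\varphi}=-i\varphi(\tau,z)\int\frac{b\,\bar\varphi}{x-z}\,dx .
\]
Both factors belong to $L^2(d\tau)$ by \eqref{kato}. Hence $\mathcal P|\varphi(\tau)|^2(z)$ has a limit as $\tau\to\infty$. By \eqref{lin2}, the functions $\varrho_T=\frac1T\int_0^T|\varphi|^2d\tau$, $T\ge1$, are bounded in $L^2$. The Poisson kernels span a dense subspace of $L^2$, so $\varrho_T$ converges weakly to some $\varrho\in L^2$. The quantity $m(\tau)=\jb{D\varphi,\varphi}$ satisfies $m'=-\int b'|\varphi|^2$. Consequently
\[
\lim_{T\to\infty}\frac{m(T)}T=\kappa_0:=-\int b'\varrho .
\]

We claim that $\kappa_0>0$. Since $b\ne0$, we have $g_b=R_i\Pi b\neq0$. By Lemma \ref{spec}(a), the conserved quantity $\|T_b\varphi(\tau)\|=\|T_bg_b\|$ is positive. Since $|b|\le1$,
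\[
\|T_bg_b\|^2\le2\|b\,\Pi_N\varphi(\tau)\|^2+\frac{2m(\tau)}N .
\]
By \eqref{kato}, $\int_0^T\|b\,\Pi_N\varphi\|^2d\tau\le CN$. We take $N=\delta T$, average over $\tau\in[0,T]$, and let $T\to\infty$. This gives $\|T_bg_b\|^2\le C\delta+\kappa_0/\delta$ for every $\delta>0$, which proves the claim.

Now let $\eps\to0$ and $\eps t\to\infty$. By Proposition \ref{Xi}, $\Xi_t/(\eps^2t)$ is bounded in $L^2$. By \eqref{Xiweak} and \eqref{lin1},
\[
\frac{\mathcal P\Xi_t(z)}{\eps^2t}=16\,\mathcal P\varrho_{\eps t}(z)+O_z\Big(\frac1{\eps t}+\eps\Big).
\]
Hence $\Xi_t/(\eps^2t)$ converges weakly in $L^2$ to $16\varrho$. By \eqref{DeltaXi},
\[
\frac{\Delta(u(t))}{\eps^3t}\longrightarrow\kappa:=16\kappa_0>0 .
\]
With \eqref{distDelta}, this is the asserted limit. In particular, for fixed small $\eps$ and large $t$, we have $\|u(t)\|_{H^{1/2}}^2\ge\Delta(u(t))\ge\frac\kappa2\eps^3t$. The matching upper bound follows from \eqref{mainest}.

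\medskip
\noindent\emph{Proof of} (iii).
By Lemma \ref{efflemma} and \eqref{param}, $\bar a-a=(\frac12-c)t+O(\eps)$. The expansion follows from \eqref{expand}, and $\Var(b)>0$ because $b$ is not constant. Up to errors $O(\eps)$ in $L^2$, $u(t)$ equals $e^{i\phi}\eta(\cdot-a)$ and $S_{\rm eff}(t)$ equals $e^{i\bar\phi}\eta(\cdot-\bar a)$. Since $|\jb{\eta(\cdot-a),\eta(\cdot-\bar a)}|=2\pi(4+|a-\bar a|^2)^{-1/2}$, the distance between these two functions is at least $C^{-1}\min(1,|a-\bar a|)$. This gives the lower bound. \qed

\end{document}
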